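\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{Pair Terms in the Kaon Electromagnetic Form Factor\\
with a Dynamical Bethe-Salpeter Vertex}
\end{center}

\begin{abstract}
The light-front pair terms of the kaon electromagnetic current are obtained
analytically, in the Drell-Yan limit $q^+\to0$, for exact solutions of the
ladder Bethe-Salpeter equation with a regular gluon kernel. They are
controlled by an exponent $\eta$, fixed by the ground-state energy of a
one-dimensional Schr\"odinger operator. The pair term of $J^+$ vanishes. The
pair term of $J^-$ behaves as $(q^+)^{2\eta-1}$. For $\eta>1/2$, which
includes long-range interactions, it also vanishes, and rotational symmetry
holds without a zero mode. For the ground state of a kernel of any shape and
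sufficiently short range it diverges, although the covariant form factor is
finite.
\end{abstract}

\section*{1. Introduction}

It has been known since the work of Chang and Ma and of Yan \cite{CMY} that
integrating a Feynman diagram over the light-front energy can leave terms
concentrated at zero plus momentum. In elastic form factors they appear as
pair terms that survive when $q^+\to0$. Pereira, de Melo, Frederico and Tomio
\cite{PMFT} studied them for the kaon, with a pseudoscalar coupling and a
one-pole vertex function. They found no pair term in $J^+=J^0+J^3$ and a finite
one in $J^-=J^0-J^3$, and checked numerically that the latter restores the
covariant result. Other mesons, vertices and frames are treated in
\cite{MNF,Jaus,MFPS}, and the most recent analyses are \cite{Melo26,Choi26}.
Divergent pair terms are known for pointlike vertices, where the loop is itself
ultraviolet divergent \cite{BCJ,BM}. Bakker, Choi and Ji \cite{BCJ} removed
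them by smearing the vertices.

In all these works the meson vertex is an ansatz. Vertices that solve the
two-fermion ladder Bethe-Salpeter equation have been computed numerically
\cite{CK,dP16}, and used to obtain end-point exponents \cite{dP21} and the
covariant pion form factor \cite{Y21}. To our knowledge, the pair term of $J^-$
has not been determined for such a vertex.

Here we determine it, to all orders in the ladder coupling, for unequal quark
masses and with all the Dirac structures that the equation generates. The
conclusion of \cite{PMFT} about $J^+$ is proved for every bound state, in a
range of couplings that includes all those with a non-tachyonic pion. The
conclusion about $J^-$ changes. Its pair term obeys the power law
(\ref{main}), whose exponent changes sign when a three-dimensional
Schr\"odinger operator acquires a negative eigenvalue. We prove that both the
vanishing and the divergent regimes occur.

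Several earlier ideas are used. Our parametric representation is the Laplace
form of Nakanishi's \cite{Nak}; we derive it rather than assume it. The link
between small plus momentum and large spectator virtuality goes back to the
covariant parton model \cite{LPS}, and coupling-dependent end-point exponents
to 't~Hooft \cite{tH}. The surface term in (\ref{pair}) is of the
$\omega$-dependent type discussed in \cite{CDKM,Jaus}. Forward analogues appear
in higher-twist sum rules \cite{sum}.

\section*{2. Electromagnetic Current Model}

The struck quark has mass $m$ and momenta $p=P-k$ and $p'=P'-k$. The spectator
has mass $\bar m$ and momentum $k$. The kaon mass obeys $0<M<m+\bar m$, and
$q=P'-P$, $q^2=-Q^2$. We write
\[
d=m^2-p^2,\quad \bar d=\bar m^2-k^2,\quad
G=\frac{\slashed p+m}{d},\quad \bar G=\frac{\slashed k+\bar m}{\bar d},\quad
\Sigma=M^2-(m-\bar m)^2 .
\]
A prime on $d$, $G$ or a vertex function means $p\to p'$. With the kaon vertex
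$\Gamma\gamma^5$, the impulse current used in \cite{PMFT,Y21} is
\begin{equation}
J_q^\mu=\frac{e_qN_c}{4\pi^2}\int\frac{d^4k}{i\pi^2}\,j^\mu,\qquad
j^\mu=\frac14{\rm Tr}\,[\gamma^\mu G\,\Gamma\,\bar G\,\Gamma'G'] .
\label{cur}
\end{equation}
The antiquark current follows from $q\leftrightarrow\bar q$. The vertex solves
the ladder equation in the Feynman gauge,
\begin{equation}
\Gamma(p)=\int\frac{d^4p_1}{i\pi^2}\,{\cal K}(p-p_1)\,
\gamma^\nu\,(G\,\Gamma\,\bar G)(p_1)\,\gamma_\nu,\qquad
{\cal K}(l)=\int_0^\infty dt\,\kappa(t)\,e^{tl^2}.
\label{bse}
\end{equation}
The function $\kappa$ is a coupling $g>0$ times a fixed, continuously
differentiable shape. In suitable mass units we require
\begin{equation}
\kappa(t)>0,\qquad \kappa(t)+t|\kappa'(t)|\le Ct^2e^{-3t}.
\label{kap}
\end{equation}
Here and below $C$ is a constant that may change from line to line. The kernel
of \cite{dP21,Y21},
${\cal K}=g/[(m_g^2-l^2)(\Lambda^2-l^2)^2]$, is of this type, with
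$\kappa=gt^2\int_0^1dv\,v\,e^{-t[v\Lambda^2+(1-v)m_g^2]}$.

By a bound state we mean any pseudoscalar solution of (\ref{bse}) that is
square integrable on the Euclidean contour $p=mP/(m+\bar m)+l$, $l^0=il_4$, in
the rest frame. It need not be the ground state. Since
$\gamma^\nu[\slashed p,\slashed k]\gamma_\nu=0$, it has the form
\[
\Gamma=E+U_1\slashed p+U_2\slashed k .
\]

The exponent that governs the pair terms is defined from the kernel in
position space. With $r=e^x$, let
\begin{gather}
V(r)=\int_0^\infty\frac{dt}{t^2}\,\kappa(t)\,e^{-r^2/4t},\qquad
h=-\frac{d^2}{dx^2}+r^2\,[m^2-2V(r)]\quad\text{on }L^2(\mathbb R),\nonumber\\
\eta=1-\sqrt{-\inf{\rm spec}\,h}\;\le\;1 .
\label{eta}
\end{gather}
Replacing $m$ by $\bar m$ defines $\bar\eta$. Our only assumption on the
coupling is $\eta,\bar\eta>0$.

This assumption is mild. Let $m_u=\min(m,\bar m)$. For two quarks of mass $m_u$
and $P=0$, the equation for $E$ becomes
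$(-\nabla_4^2+m_u^2-4V)\psi=0$. Up to the coupling $g_c$ at which the pion
becomes massless we therefore have $-d^2/dx^2+r^2(m_u^2-4V)\ge-1$. The operator
$h$ is at least one half of this one, so $h\ge-1/2$ and
\begin{equation}
\eta,\bar\eta\ge1-1/\sqrt2\qquad\text{for }g\le g_c .
\label{low}
\end{equation}
In the rest of this section we show how $\eta$ enters the vertex.

\paragraph{Parametric form.}
We first look for $E,U_1,U_2$ of the form
\begin{equation}
\int_0^\infty\!\!\int_0^\infty d\alpha\,d\beta\,f\,e^{-\alpha\bar d-\beta d},
\qquad \lambda=\alpha+\beta,\quad y=\alpha/\lambda,\quad\bar y=1-y,
\label{rep}
\end{equation}
and use the same letter for a function and its density $f(y,\lambda)$. Division
by $d$ or by $\bar d$ acts on densities as $If=\int_0^\beta f\,d\beta$ or
$\bar If=\int_0^\alpha f\,d\alpha$.

Put $H=E+mU_1+\bar mU_2$. Then $G\Gamma\bar G=HG\bar G-U_1\bar G-U_2G$, and
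$2(p\cdot k+m\bar m)=\Sigma+d+\bar d$. The coefficients of $1$, $\slashed p$
and $\slashed k$ in $G\Gamma\bar G$ are thus
\begin{gather}
\chi_0=\tfrac12(I+\bar I+\Sigma I\bar I)H-\bar m\bar IU_1-mIU_2,\nonumber\\
\chi_1=\bar mI\bar IH-IU_2,\qquad \chi_2=mI\bar IH-\bar IU_1 .
\label{chi}
\end{gather}
We also have $\alpha\bar d+\beta d=\lambda[\Delta(y)-(p-yP)^2]$, where
$\Delta(y)=y\bar m^2+\bar ym^2-y\bar yM^2$ is strictly positive on $[0,1]$.

The Gaussian integral in (\ref{bse}) keeps $y$ fixed. It sends the parameter
$\lambda_1$ to $\lambda$, with $1/\lambda=1/\lambda_1+1/t$, and gives the factor
$(t+\lambda_1)^{-2}e^{-(\lambda_1-\lambda)\Delta}$. It replaces $p_1$ by
$\tau p+(1-\tau)yP$, where $\tau=\lambda/\lambda_1$. Hence (\ref{bse}) becomes
\begin{gather}
E=4K\chi_0,\qquad U_i=-2K\big[\tau\chi_i+(1-\tau)(y\chi_1+\bar y\chi_2)\big],
\label{sys}\\
(K\chi)(y,\lambda)=\frac1\lambda\int_\lambda^\infty\frac{d\lambda_1}{\lambda_1}\,
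\kappa(t)\,e^{-(\lambda_1-\lambda)\Delta(y)}\chi(y,\lambda_1),\qquad
t=\frac{\lambda\lambda_1}{\lambda_1-\lambda},
\label{K}
\end{gather}
with $\tau$ placed inside the integral. We call $T$ the linear operator on
$(E,U_1,U_2)$ defined by the right side of (\ref{sys}). We write $K_0$ for
(\ref{K}) with $\Delta(y)$ replaced by $\Delta(0)=m^2$.

\paragraph{Bounds.}
Let $X_{a,b}$ be the Banach space of continuous densities with
$|f|\le Cy^{a-1}\bar y^{b-1}e^{-\lambda}$, normed by the best constant. For
$0<a,b<2$ and $f$ of unit norm,
\begin{equation}
If=\lambda\int_y^1dv\,f(y/v,v\lambda),\qquad
|If|\le Cy^{a-1}\bar y^{\,b}\lambda(1+\lambda)^{a-2}.
\label{b1}
\end{equation}
Indeed, the part $v<2y$ is at most $C\lambda y\bar y^be^{-y\lambda}$. The part
$v>2y$, present only for $y<1/2$, is at most
$C\lambda y^{a-1}\int_0^1v^{1-a}e^{-v\lambda}dv$. The mirror bound, with
$y\leftrightarrow\bar y$ and $a\leftrightarrow b$, holds for $\bar I$. For
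$a,b\le1$, direct integration gives
\begin{equation}
|I\bar If|\le C\min(y^a\bar y^{\,b}\lambda^2,1).
\label{b2}
\end{equation}
For any weight $w(y)$ and any $n$,
\begin{equation}
|\chi|\le w(y)\lambda(1+\lambda)^n\quad\Longrightarrow\quad
|K\chi|\le Cw(y)\lambda e^{-2\lambda}.
\label{b3}
\end{equation}
To see this, split (\ref{K}) at $\lambda_1=2\lambda$. Below that point use
$|d\lambda_1|=\lambda_1^2dt/t^2$ with $t>2\lambda$, and (\ref{kap}). Above it
$\lambda<t<2\lambda$, so $\kappa\le C\lambda^2e^{-3\lambda}$, and there remains
$\int d\lambda_1(1+\lambda_1)^ne^{-\lambda_1\Delta/2}$. When the masses tend to
zero, the constant in (\ref{b3}) therefore stays bounded if $n<-1$. It is
$O(|\ln\min\Delta|)$ if $n=-1$.

Thus $KI$ raises $b$ by one, $K\bar I$ raises $a$ by one, and $KI\bar I$ raises
both. The operators $yKI$ and $(K-K_0)I$ also raise both, the latter because
\begin{equation}
|e^{-s\Delta(y)}-e^{-s\Delta(0)}|\le y\,s\max|\Delta'|\,e^{-s\min\Delta},
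\qquad s\ge0.
\label{b4}
\end{equation}

These operators also gain one derivative. Let $\chi$ be $If$, $\bar If$ or
$I\bar If$, with the weight $w$ found above. Then
\begin{equation}
|\alpha\partial_\alpha K\chi|+|\beta\partial_\beta K\chi|\le Cw(y)e^{-2\lambda}.
\label{b5}
\end{equation}
A derivative $\lambda\partial_\lambda$ of (\ref{K}) costs at most a factor
$t/\lambda$ in the bound on $\kappa$, or a factor $\lambda_1\Delta$. The same
splitting then gives the right side of (\ref{b5}). This is also true for a
derivative $\lambda_1\partial_{\lambda_1}$ of $\chi$, after integration by
parts. For the other direction use
\[
y\bar y\,\partial_y=\bar y\lambda\partial_\lambda-\beta\partial_\beta
=\alpha\partial_\alpha-y\lambda\partial_\lambda
\]
under the integral. The function $\beta\partial_\beta If=\beta f$ obeys the same
bound as $If$, and similarly in the other two cases. Factors of $\tau$ or $y$
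do not affect these estimates.

By (\ref{b3}), (\ref{b5}) and the Arzel\`a-Ascoli theorem, any of these
operators that raises both exponents is compact on $X_{a,b}$. So is a product
of them that raises both.

\paragraph{End-point operator.}
The behaviour at $y\to0$ is decided by $L=2K_0I$. By (\ref{b1}), the Mellin
transform $\tilde f(z,\lambda)=\int_0^1y^{-z}f\,dy$ turns $L$ into
\[
L_z\phi=2K_0\chi,\qquad
\chi(\lambda)=\lambda^{z-1}\int_0^\lambda d\lambda_0\,\lambda_0^{1-z}\phi(\lambda_0).
\]
This acts on continuous functions with $|\phi|\le Ce^{-\lambda}$. The bounds
above show that $L_z$ is compact and holomorphic for ${\rm Re}\,z<1$. Since
$(z-1)\chi=\lambda\,\partial_\lambda\chi-\lambda\phi$, an integration by parts
gives
\begin{equation}
\|L_z\|\le C/|z-1|\qquad\text{uniformly for }{\rm Re}\,z\le a'<1 .
\label{dec}
\end{equation}

Define
$\hat\phi(r)=\int_0^\infty d\lambda\,\lambda^{-1}\phi\,e^{-m^2\lambda-r^2/4\lambda}$.
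The relation $1/\lambda=1/\lambda_1+1/t$ gives $\widehat{K_0\chi}=V\hat\chi$.
Moreover, $\lambda^{z-2}e^{-r^2/4\lambda}$ solves the radial heat equation in
$4-2z$ dimensions. Integration by parts in $\lambda$ therefore gives
\[
\Big[-\frac{d^2}{dr^2}-\frac{3-2z}{r}\frac d{dr}+m^2\Big]\hat\chi=\hat\phi .
\]
If $L_z\phi=\rho\phi$ with $\rho>0$ and $\phi\ne0$, the nonzero function
$u=r^{1-z}\hat\chi$ thus satisfies
\begin{equation}
-\frac{d^2u}{dx^2}+r^2\,[m^2-2V/\rho]\,u=-(1-z)^2u .
\label{sch}
\end{equation}
It is square integrable in $x$, because
$|\hat\chi|\le C(1+r)^{2{\rm Re}\,z-2}$. Take $\rho=1$. Since $h$ is
self-adjoint, $1-L_z$ can fail to be invertible in ${\rm Re}\,z<1$ only at real
points $z\ge\eta$, and these are isolated.

For real $z<1$ the compact operator $L_z$ has a strictly positive integral
kernel. By the Krein-Rutman and Jentzsch theorems \cite{Sch}, its spectral
radius $\rho(z)>0$ is an algebraically simple eigenvalue. The eigenfunction
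$\phi_z$ and the left eigenfunctional $\ell_z$ are strictly positive, and we
set $\ell_z(\phi_z)=1$. The corresponding $u$ is positive, so it is the ground
state of (\ref{sch}). The ground-state energy has a positive derivative with
respect to $\rho$. Hence $\rho'(z)>0$, and $\rho(\eta)=1$ if $\eta<1$.

We can now invert $1-L$. Taking Mellin transforms shows that
$(1-L)^{-1}=1+L+R$, where
\begin{equation}
(Rf)(y)=\int_y^1\frac{dy_0}{y_0}R(y/y_0)f(y_0),\qquad
R(v)=\int\frac{dz}{2\pi i}\,v^{z-1}L_z^2(1-L_z)^{-1}.
\label{res}
\end{equation}
The contour is a vertical line with ${\rm Re}\,z<\eta$. The integral converges
by (\ref{dec}), and moving the contour to the left shows that it vanishes for
$v>1$. We have $\|R(v)\|\le Cv^{a'-1}$ for every $a'<\eta$. So $1-L$ is
invertible on $X_{a,b}$ for $0<a<\eta$ and $0<b\le1$. If $\eta<1$, moving the
contour past the first pole gives, for some $\eta_1\in(\eta,1)$,
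\begin{equation}
R(v)=v^{\eta-1}\,\phi_\eta\otimes\ell_\eta/\rho'(\eta)+O(v^{\eta_1-1}).
\label{pole}
\end{equation}

\paragraph{Representation of all bound states.}
Take $0<a<\eta$ and $0<b<\bar\eta$, and let $T$ act on $X=X_{a,b}^3$. Define
\[
N(E,U_1,U_2)=\big(L(H-2mU_2),\;2K_0[\tau IU_2],\;0\big),
\]
and let $\bar N$ be its mirror image under exchange of quark and antiquark. The
operator $N$ is triangular with diagonal $(L,0,0)$. So $1-N$ is invertible, and
likewise $1-\bar N$. By (\ref{chi}) and (\ref{sys}), every term of
$T-N-\bar N$ and of $N\bar N$ raises both exponents. Therefore
\[
1-T=(1-N)(1-\bar N)+\text{compact},
\]
and $1-T$ is Fredholm of index zero on $X$. Up to this point the argument also
holds for $m=\bar m=M=0$. The terms $I\bar I$ are then absent, and only
$n<-1$ is needed in (\ref{b3}).

Let ${\cal H}$ be the Euclidean $L^2$ space of rotationally covariant scalar
plus vector vertices. The operator in (\ref{bse}) is compact on ${\cal H}$,
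being the product of bounded functions of momentum and of position that vanish
at infinity. Equation (\ref{rep}) maps $X$ continuously into ${\cal H}$, because
the transforms are $O((1+l_E^2)^{-2})$.

For $M>0$, the variables $d$ and $\bar d$ are independent affine functions of
$l_E^2$ and $il_4$. The map is then injective, by analyticity and the uniqueness
of Laplace transforms. Its image is dense, because derivatives of
$e^{-\alpha\bar d-\beta d}\{1,\slashed p,\slashed k\}$ with respect to $\alpha$
and $\beta$ give all covariant polynomials times a Gaussian. For the operator
$1-T$, injectivity and density imply
\[
\dim\ker_X\le\dim\ker_{\cal H}=\dim{\rm coker}_{\cal H}
\le\dim{\rm coker}_X=\dim\ker_X .
\]
So every bound state has the form (\ref{rep}), with densities in $X_{a,b}$. As
$T$ is real, we take them real. The conjugate vertex is then the $\Gamma'$ of
(\ref{cur}).

Every term in the equation for $U_2$ contains $\bar I$ or a factor $y$, and so
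raises $a$. The same holds for $U_1$ and for $W=E-LE$, except for terms $KIU_i$,
which preserve $a$, and $(K-K_0)IE$, which raises it by (\ref{b4}). Treating
$U_2$, $U_1$ and $W$ in this order, and using (\ref{b5}), we get
\begin{equation}
U_2,\ U_1,\ W\in X_{a+1,b},\qquad
|\alpha\partial_\alpha U_2|\le Cy^a\bar y^{\,b-1}e^{-\lambda}.
\label{boot}
\end{equation}
If $\eta<1$, we insert (\ref{res}) and (\ref{pole}) in $E=(1-L)^{-1}W$ and
obtain the end-point form of the vertex,
\begin{equation}
E-c\,y^{\eta-1}\phi_\eta(\lambda)\in X_{\eta_1,b},\qquad
c=\ell_\eta\big(\tilde W(\eta,\cdot)\big)/\rho'(\eta).
\label{end}
\end{equation}

\section*{3. Electromagnetic Form Factor}

The trace in (\ref{cur}) is symmetric under exchange of the initial and final
states, so $J_q^\mu=(P+P')^\mu F_q(Q^2)$. The kaon form factor is
$F_{K^+}=F_q+F_{\bar q}$. As in \cite{MFPS}, we use the Breit frame with
$\vec q=Q(\cos\theta,0,\sin\theta)$ and $Q>0$. Then $q^+=-q^-=Q\sin\theta>0$ and
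$(P+P')^\pm=2P^0=\sqrt{4M^2+Q^2}$. The Drell-Yan limit is
$\xi=q^+/P^+\to0$ at fixed $Q$.

Following \cite{PMFT}, interval (I) is $0<k^+<P^+$, and the pair term comes from
interval (II), $P^+<k^+<P'^+$. We put
$F_q^{\pm(I,II)}=J_q^{\pm(I,II)}/2P^0$. With a dynamical vertex, interval (I)
also contains the Fock components with gluons.

Write $\Gamma=H-U_1G^{-1}-U_2\bar G^{-1}$ in (\ref{cur}). The trace is
\begin{align}
j^\mu={}&\Big(\frac{HH'}{\bar d}-U_2U_2'\Big)\frac{{\cal N}^\mu}{dd'}
+m\,(2\bar mU_2U_2'-U_2H'-HU_2')\frac{(p+p')^\mu}{dd'}\nonumber\\
&-HU_1'\frac{\bar mp^\mu+mk^\mu}{d\bar d}
-U_1H'\frac{\bar mp'^\mu+mk^\mu}{d'\bar d}\nonumber\\
&+U_1U_1'\frac{k^\mu}{\bar d}+U_2U_1'\frac{p^\mu}d+U_1U_2'\frac{p'^\mu}{d'},
\label{tr}
\end{align}
where
\[
2{\cal N}^\mu=(\Sigma+\bar d)(p+p')^\mu-Q^2k^\mu+d'P^\mu+dP'^\mu .
\]
We decompose $j^\mu=Ap^\mu+BP^\mu+Dq^\mu$, and represent $A$, $B$ and $D$ by
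densities with respect to $e^{-\alpha\bar d-\beta d-\beta'd'}$. In this section
$\lambda=\alpha+\beta+\beta'$, $y=\alpha/\lambda$, and
\[
p_0=\frac{\alpha P-\beta'q}{\lambda},\qquad
\Omega=\lambda\Delta(y)+\frac{\beta\beta'}{\lambda}Q^2 .
\]

The exponent equals $\lambda(p-p_0)^2-\Omega$. Let $\omega$ be the null vector
with $\omega\cdot p=p^+$, so that $\omega^+=0$ and $\omega^-=2$. For a test
function $\vartheta$,
\begin{equation}
\int\frac{d^4k}{i\pi^2}\,\vartheta(p^+)\,\{1,\,p^\mu\}\,
e^{\lambda(p-p_0)^2}
=\frac1{\lambda^2}\Big\{\vartheta(p_0^+),\;
p_0^\mu\vartheta(p_0^+)-\frac{\omega^\mu}{2\lambda}\vartheta'(p_0^+)\Big\}.
\label{gauss}
\end{equation}
This is the $k^-$ integration with its $\delta$ and $\delta'$ terms kept
\cite{CMY}. For polynomial $\vartheta$ it is an ordinary Gaussian identity,
since $\omega^2=0$. Because $-q^+\le p_0^+\le P^+$, these moments fix the
distribution in $p^+$ uniquely.

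The choice $\vartheta=1$ gives the covariant Feynman-parameter integral. Hence
$F_q^{\pm(I)}+F_q^{\pm(II)}=F_q$ for every $\xi$. Interval (II) is $p^+<0$, and
the corresponding step function gives the exact pair term
\begin{align}
J_q^{\mu(II)}=\frac{e_qN_c}{4\pi^2}\int_0^\infty\!\!\int_0^\infty d\beta\,d\beta'
\bigg[&\int_0^{\xi\beta'}\!d\alpha\,\frac{e^{-\Omega}}{\lambda^2}
(Ap_0^\mu+BP^\mu+Dq^\mu)\nonumber\\
&+\frac{\omega^\mu}{2P^+}\,\frac{Ae^{-\Omega}}{\lambda^2}\bigg|_{\alpha=\xi\beta'}
\bigg].
\label{pair}
\end{align}
The second line is a surface term, which enters $J^-$ but not $J^+$. The bounds
(\ref{rest}) and (\ref{lead}) below make the surface integral continuous in the
position of the cut at $p^+=0$. This justifies the use of a step function.

As a check, take the vertex of \cite{PMFT}, with $U_i=0$ and
$E\propto1/(m_R^2-p^2)$. Then $A=[1+(\Sigma+Q^2/2)/\bar d\,]EE'/dd'$. The first
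term has a density proportional to $\delta(\alpha)$ and gives no surface term.
The second gives
\[
F_q^{-(II)}\longrightarrow\frac{e_qN_c}{2\pi^2}\,
\frac{\Sigma+Q^2/2}{4M^2+Q^2}\int\frac{d^4p}{i\pi^2}\frac{EE'}{dd'} .
\]
The factor $\Sigma+Q^2/2=(P^+)^2+q_\perp^2/4-(m-\bar m)^2$ is the one found in
\cite{PMFT}, if $q^2$ there is read as $q_\perp^2$.

We return to a bound state of (\ref{bse}). Fix $0<a<\eta$, and take
$0<b<\bar\eta$ with $a+b\le1$. The density of a product of two vertex functions
is a convolution in $\alpha$. Since
$|H|\le C\alpha^{a-1}\beta^{b-1}\lambda^{2-a-b}$, the density of $HH'$ is at
most
\[
C\lambda\,y^{2a-1}\,(\beta\beta'/\lambda^2)^{b-1}.
\]
By (\ref{boot}), replacing an $H$ by a $U_i$ multiplies this bound by $y$.
Replacing it by $\bar dU_2$, whose density is $\partial_\alpha U_2$, multiplies
the bound by $1/\lambda$. The factors $1/\bar d$, $1/d$ and $1/d'$ multiply it by
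$\alpha$, $\beta$ and $\beta'$.

Inspection of (\ref{tr}) shows that only one term gains no factor $y$:
\[
j^\mu=A_0\,\frac{(p+p')^\mu}2+j^\mu_{\rm rest},\qquad A_0=\frac{EE'}{dd'} .
\]
Every density in $j^\mu_{\rm rest}$ is at most
\begin{equation}
C\lambda^2(1+\lambda)^2\,y^{2a}\,(\beta\beta'/\lambda^2)^{b-1},
\label{rest}
\end{equation}
whereas
\begin{equation}
|A_0|\le C\lambda^3\,y^{2a-1}\,(\beta\beta'/\lambda^2)^{b}.
\label{lead}
\end{equation}
Since $\Omega\ge\lambda\min\Delta$, all the integrals converge. In particular
$F_q$ is finite.

In (\ref{pair}), $j_{\rm rest}$ gives $O(\xi^{2a+1})$ in the first line and
$O(\xi^{2a})$ in the second. The term $A_0$ gives $O(\xi^{2a+1})$ in the first
line, because $(2p_0+q)^\pm=O(\xi)$ there, and $O(\xi^{2a-1})$ in the second.
Therefore every bound state satisfies
\begin{equation}
F_q^{+(II)}=O(\xi^{2a+1}),\qquad F_q^{-(II)}=O(\xi^{2a-1})
\qquad\text{for every }a<\eta .
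\label{upper}
\end{equation}

For $\eta<1$ we can compute the leading term. By (\ref{end}), as $\alpha\to0$,
\[
\alpha^{1-\eta}\,IE\to c\,\Phi(\beta),\qquad
\Phi(\beta)=\int_0^\beta ds\,s^{1-\eta}\phi_\eta(s)>0 .
\]
The convolution in $\alpha$ then gives
$\alpha^{1-2\eta}A_0\to c^2\,{\rm B}(\eta,\eta)\,\Phi(\beta)\Phi(\beta')$, where
${\rm B}$ is Euler's beta function. Equation (\ref{end}) also shows that
(\ref{lead}) holds with $a=\eta$, so dominated convergence applies to the
surface term of $A_0$. All other terms are negligible if we choose
$a>\eta-1/2$. The final expression for the pair term is
\begin{equation}
F_q^{-(II)}=\xi^{2\eta-1}\left[\frac{e_qN_c\,c^2\,{\rm B}(\eta,\eta)}
{2\pi^2(4M^2+Q^2)}\,Z(Q^2)+o(1)\right],
\label{main}
\end{equation}
where
\[
Z(Q^2)=\int_0^\infty\!\!\int_0^\infty d\beta\,d\beta'\,
\frac{\beta'^{\,2\eta-1}\Phi(\beta)\Phi(\beta')}{(\beta+\beta')^2}
\exp\Big[-m^2(\beta+\beta')-\frac{\beta\beta'Q^2}{\beta+\beta'}\Big]
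\]
is finite and strictly positive. The exponent and the function $Z$ depend only
on the kernel and on the mass of the struck quark. The spectator and the
particular bound state enter only through $c$ and $M$.

\section*{4. Results and Conclusion}

Equation (\ref{upper}) shows that $J^+$ has no pair term in the Drell-Yan limit,
for any bound state and any $Q^2>0$. For $g\le g_c$, Eq.~(\ref{low}) makes the
rate independent of the kernel: $F_q^{+(II)}=O(\xi^s)$ for every $s<3-\sqrt2$.

For $J^-$ the threshold is $\eta=1/2$. The substitution $u=r^{1/2}\psi$ turns
the quadratic form of $h+1/4$ into that of the three-dimensional operator
\[
h_3=-\nabla_3^2+m^2-2V(r).
\]
So $2\eta-1$ has the sign of ${\cal E}=\inf{\rm spec}\,h_3$. For $e_q>0$,
Eqs.~(\ref{upper}) and (\ref{main}) give
\begin{equation}
\lim_{q^+\to0}F_q^{-(II)}=
\begin{cases}
0 & \text{if }{\cal E}>0,\\
\text{finite and positive} & \text{if }{\cal E}=0\text{ and }c\ne0,\\
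+\infty & \text{if }{\cal E}<0\text{ and }c\ne0 .
\end{cases}
\label{tri}
\end{equation}
In the $K^+$ the charges of $u$ and $\bar s$ are both positive, so the two
contributions cannot cancel. We now show that the first and the last case both
occur, for every kernel shape allowed by (\ref{kap}).

\paragraph{Long range.}
The function $V$ decreases with $r$. If $2V(0)\le m_u^2$, then $h\ge0$ for both
quarks and $\eta=\bar\eta=1$. When the range of $V$ grows at fixed shape, wide
trial functions show that $\inf{\rm spec}(-\nabla_4^2-4V)$ approaches $-4V(0)$.
So $4V(0)\to m_u^2$ at $g=g_c$. For a sufficiently long range, all couplings up
to $3g_c/2$ therefore obey $2V(0)\le m_u^2$. For every bound state at these
couplings,
\begin{equation}
\lim_{q^+\to0}F_{K^+}^{-(I)}=\lim_{q^+\to0}F_{K^+}^{+(I)}=F_{K^+}(Q^2).
\label{long}
\end{equation}
Such states exist. At $P=0$ and equal masses, the vector part of (\ref{bse})
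decouples and has at most half the strength of the scalar part. The massless
pion at $g_c$ is thus a simple eigenvector. By perturbation theory it continues
to states with small $M>0$ and slightly different quark masses. The coupling
stays real, because (\ref{bse}) is invariant under complex conjugation of the
components combined with $l_4\to-l_4$.

\paragraph{Short range.}
Fix any masses with $0<M<m+\bar m$, for example those of \cite{PMFT}, and let
the range shrink. By dimensional analysis we may instead fix the shape of
$\kappa$ and multiply the three masses by $\epsilon\to0$. We must show that
$\eta<1/2$ and $c\neq0$ for the ground state. This takes five steps.

(a) {\it The exponent at $\epsilon=0$.} Choose the coupling $g_0$ so that
$\rho(0)=1/2$. By (\ref{sch}), there is a positive $u$, decaying exponentially
in $x$, with $-u''+u=4r^2Vu$. Thus $u$ is the convolution of $e^{-|x|}/2$ with a
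positive function, and $|u'|<u$. It follows that
\[
h\sqrt u=\Big[-\frac12+\frac14\Big(\frac{u'}u\Big)^2\Big]\sqrt u<-\frac14\sqrt u .
\]
Also $h\ge-1/2$, as in (\ref{low}). Hence $1/4<1-1/\sqrt2\le\eta<1/2$, and $1-T$
is Fredholm of index zero on $X=X_{1/4,1/4}^3$.

(b) {\it The solution at $\epsilon=0$.} Now $K=K_0$. The strictly positive
functional ${\cal L}(f)=\ell_0(\int_0^1f\,dy)$ obeys
\[
{\cal L}(4KIf)={\cal L}(4K\bar If)={\cal L}(f).
\]
The system (\ref{sys}) decouples, and gives $E=2K(I+\bar I)E$ and
\[
|U_1|+|U_2|\le2K\big[(\tau+2(1-\tau)y)\,I|U_2|
+(\tau+2(1-\tau)\bar y)\,\bar I|U_1|\big].
\]
Both coefficients in the bracket are strictly less than 2, so applying
${\cal L}$ forces $U_1=U_2=0$. The functional ${\cal L}(E)$ annihilates the range
of $1-T$. Since the index is zero, a nonzero real solution $E_0$ exists.

For any real solution, $|E|\le2K(I+\bar I)|E|$, and ${\cal L}$ has the same value
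on both sides. So equality holds, and the positive and negative parts of $E$ are
solutions. A nonzero nonnegative solution is positive everywhere: $I$ and
$\bar I$ spread positivity to all larger $\beta$ and $\alpha$, and $K$ spreads it
to all smaller $\lambda$. Every real solution therefore has one sign. The
solution is thus unique up to a factor, and we take $E_0>0$.

Since ${\cal L}(E_0)>0$, this solution is not in the range of $1-T$. So 1 is an
isolated, algebraically simple eigenvalue of $T$. The same inequalities exclude
any solution with $g<g_0$.

(c) {\it Small $\epsilon>0$.} We have
$1-e^{-(\lambda_1-\lambda)\Delta}\le C(\epsilon^2\lambda_1)^{1/8}$. By (\ref{b1})
and (\ref{b3}), $KI$ and $K\bar I$ converge in norm to their massless values when
$a,b\le3/4$. So does $L_z$, for ${\rm Re}\,z\le3/4$. Each term $KI\bar I$ carries
a mass factor, so by (\ref{b2}) and (\ref{b3}) it is
$O(\epsilon\ln\epsilon)$ as a map into $X_{1,1}$. Thus $T$ is norm continuous at
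$\epsilon=0$.

An isolated simple eigenvalue and its eigenvectors vary continuously under such
a perturbation \cite{Kato}, and the eigenvalue stays real because $T$ is real.
There is therefore a coupling $g(\epsilon)\to g_0$ with a solution that tends to
$(E_0,0,0)$ in $X$. By (b) it is the smallest coupling that binds at the given
mass, so this is the ground state. For the same reason $\eta$, $\ell_\eta$ and
$\rho'(\eta)$ tend to their massless values. In particular
$1/4<\eta,\bar\eta<1/2$ for small $\epsilon$.

(d) {\it The coefficient $c$.} Repeat the argument for (\ref{boot}) with the
uniform bounds of (c). It shows that $U_2$, and then $U_1$, stay bounded in
$X_{3/4,1/4}$. In that space,
\[
W=2K\bar IE+2(K-K_0)IE+O(\epsilon\ln\epsilon).
\]
The second term tends to zero, because the right side of (\ref{b4}) is at most
$Cy(\epsilon^2s)^{1/8}$. So $W$ tends to the positive function $2K\bar IE_0$.
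Since $\eta<3/4$, the Mellin transform in (\ref{end}) converges as well, and $c$
has a strictly positive limit.

(e) {\it Normalization.} At $q=0$, evaluate $F_q(0)=J_q^0/2M$ on the Euclidean
contour. Each vertex function is at most $C(1+l_E^2)^{-2}$ times its norm, and
$|d|$ and $|\bar d|$ are of order $\epsilon^2+l_E^2$. Terms linear in $l_4$
survive only through the imaginary parts of $d$ and $\bar d$. These are
$O(Ml_4)$, which cancels the factor $1/M$. Hence each term of (\ref{tr}) gives at
most $C|\ln\epsilon|$ times the product of two norms, and the terms with
$\Sigma$ give $O(1)$. Up to $o(|\ln\epsilon|)$, we may replace $j^\mu$ by
$E_0^2\,[p^\mu/d^2+P^\mu/(d\bar d)]$. The first term is nonnegative by
(\ref{gauss}), and the second grows like a positive multiple of
$|\ln\epsilon|$. So $F_{K^+}(0)>0$, and a real rescaling of $\Gamma$ gives
$F_{K^+}(0)=1$.

For every sufficiently short range, the normalized ground state therefore
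satisfies
\begin{equation}
F_{K^+}^{-(II)}\to+\infty,\qquad F_{K^+}^{-(I)}\to-\infty
\qquad(q^+\to0)
\label{short}
\end{equation}
at every $Q^2>0$, while the sum stays equal to the finite covariant form factor.

Unlike the divergence of pointlike vertices, this one is not removed by the
smearing of \cite{BCJ}. Multiplying the photon vertex by
$1/[(\Lambda_s^2-p^2)(\Lambda_s^2-p'^2)]$, with $\Lambda_s\ge m$, multiplies the
bounds of Section 3 by $\beta\beta'$. In (\ref{main}) it only replaces $\Phi$ by
its convolution with $e^{-(\Lambda_s^2-m^2)\beta}$, which is again positive.

In conclusion, the absence of a pair term in $J^+$ extends from model vertices
to the solutions of the ladder equation, but the finite pair term of $J^-$ does
not. In \cite{PMFT} it is finite because the vertex does not depend on the
virtuality of the spectator. Gluon exchange replaces this behaviour by the power
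law (\ref{end}). The pair term can then be absent, as in (\ref{long}), or
infinite, as in (\ref{short}).

These results concern the impulse current, with constituent masses and a regular
Feynman-gauge kernel. A photon vertex dressed by the same ladder is not treated.
We have proved $c\ne0$ for the short-range ground state; for other states it
remains a condition in the last two lines of (\ref{tri}). We have not evaluated
${\cal E}$ for the fitted parameters of \cite{Y21}, which requires only the
solution of one radial Schr\"odinger equation.

\end{document}
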